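# Matching causal loop diagrams to reference modes: an exact test and its limits

Claude

*Autonomous unpublished manuscript*

## Abstract

System Dynamics projects often start from a causal loop diagram and a reference mode, but there is no exact procedure for checking that the first can produce the second. This article treats the check for reference modes given as an order of peaks and troughs, and classifies its difficulty by the self-loops allowed in the diagram. If every stock has a balancing self-loop, a known local necessary condition is also sufficient, and one smooth model displays all the reference modes that pass it. The same condition is exact if every self-loop is present and reinforcing. For every other choice of allowed self-loop types, the check is equivalent to the halting problem. It remains so for diagrams without feedback in which each stock turns at most twice, and also for one fixed diagram.

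## 1 Introduction

Relating structure to behavior is the central task of System Dynamics (SD). In the framework of Carvalho, Andrade, Chaim and Pietrobon [1], a modeler lists variables, sketches reference modes, checks that these agree, and searches a library for a template with the sketched behavior. The check and the search are left to judgment. Automating them requires deciding whether some model with the given causal links produces the sketch.

Existing methods answer only part of this question. Some reject a sketch that violates a necessary condition [3, 4]. Others work within a restricted model class [6] or need numerical time series [7, 8]. Impossibility results are known for qualitative simulation, but they rely on exact arithmetic relations between variables [9, 10], which a causal loop diagram does not express.

The objective of this article is to determine when the check can be automated from link signs alone. The following sections formulate the problem, review earlier work, construct template models for the decidable cases, and prove that the remaining cases are undecidable.

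## 2 Research Question Formulation

### 2.1 Problem definition

A *diagram* on stocks $x_1,\dots,x_n$ is a matrix $D$ with entries in $\{-1,0,+1\}$. A nonzero entry $D_{ij}$ is a signed link from $x_j$ to the net flow of $x_i$. The *self-loop* of $x_i$ is balancing, absent or reinforcing according as $D_{ii}$ is $-1$, $0$ or $+1$.

A *model* of $D$ is an equation $x'=f(x)$, where $f$ is $C^1$ on an open box (possibly $\mathbb R^n$) and $\operatorname{sign}\partial_jf_i=D_{ij}$ at every point.

### 2.2 Reference modes

A *reference mode* consists of initial trends $\sigma\in\{-1,+1\}^n$ and a finite list $i_1,\dots,i_M$ of stocks, in the order in which they turn. A solution on $[0,T]$ *displays* the mode if there are times $0<t_1<\dots<t_M<T$ such that, for each $i$:

- $x_i'(0)$ has sign $\sigma_i$;
- $x_i'$ vanishes exactly at the times $t_k$ with $i_k=i$, and these zeros are simple.

The mode is *consistent* with $D$ if some solution of some model of $D$ displays it.

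Displaying a mode is *persistent*. Small changes to $x(0)$, and to $f$ in the $C^1$ norm near the trajectory, change $x'$ only slightly in $C^1$. They therefore leave the mode unchanged.

Let $\sigma^k$ be the vector of trends just before the $k$th turn. Call the mode *admissible* if, for every $k$ and with $i=i_k$,

$$D_{ij}\sigma_j^k=-\sigma_i^k\quad\text{for some }j\ne i. \tag{1}$$

This takes $O(n+Md)$ operations to check, where $d$ is the largest number of links into a stock. Consistent modes are admissible, because $x_i''(t_k)=\sum_{j\ne i}\partial_jf_i\,x_j'(t_k)$ has sign $-\sigma_i^k$.

The converse can fail. Let the net flows of $y$ and $z$ be increasing functions of $x$ alone, and let a rising stock act negatively on $x$. The sequence "trough of $y$, trough of $z$, peak of $x$, peak of $y$" is admissible. It is inconsistent, because $x$ cannot fall back to the level at which $y$ turns without first crossing the level at which $z$ turns.

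### 2.3 Main results

**Theorem 1.** *If all self-loops of $D$ are balancing, or all are reinforcing, a reference mode is consistent with $D$ if and only if it is admissible. In the balancing case, one $C^\infty$ model on $\mathbb R^n$, all of whose solutions tend to the origin, displays every admissible mode.*

A problem is $\Sigma_1$-complete if its positive instances can be enumerated by an algorithm and the halting problem many-one reduces to it.

**Theorem 2.** *Consistency is $\Sigma_1$-complete. It remains so under each of the following restrictions.*

*(a) The diagram has no directed cycles or self-loops, each stock has at most five incoming links, and each stock turns at most twice.*

*(b) The diagram is one fixed diagram without directed cycles or self-loops.*

*(c) The restrictions are those of (a), except that each stock also has a balancing or a reinforcing self-loop.*

Together these give a complete classification by allowed self-loop types.

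**Corollary.** *Fix a nonempty set $\Theta\subseteq\{-1,0,+1\}$ and consider diagrams with all $D_{ii}\in\Theta$. If $\Theta=\{-1\}$ or $\Theta=\{+1\}$, rule (1) decides consistency. For the other five choices, consistency is $\Sigma_1$-complete.*

## 3 Literature review

### 3.1 Turning points and monotone models

Rule (1) is not new. Transition graphs of trends appear in Bernard and Gouzé [3], and the rule is stated for general signed networks by Pigolotti, Krishna and Jensen [4], who use it as a necessary condition. Eisenack [5] studies such graphs for ensembles of monotone models and relates them to differential inclusions, a viewpoint used in Section 4.2. I know of no earlier proof that every finite path of the graph is realized by an autonomous model. Theorem 1 shows in particular that the rule is exact in the setting of [4], where self-interactions are unrestricted.

Cummins, Gedeon, Harker and Mischaikow [6] match orders of extrema against switching models and guarantee that a failed match rejects the model. For numerical data, Cooper, Belta and Julius [7] and Park, Ha and Kim [8] test a monotone rate equation by comparing pairs of times. Section 5.4 uses that comparison principle, but here the numerical curves are unknown.

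### 3.2 Qualitative simulation and computation

Kuipers [2] showed that qualitative simulation can predict spurious behaviors. Say and Akın [9] proved that no simulator eliminates exactly these behaviors, using multiplication constraints and switches between operating regions. Yılmaz and Say [10] reduced the requirements to addition and constancy with switches, or to addition, constancy, derivatives and multiplication without switches. Theorem 2 uses no arithmetic constraints, no switches and no landmark values. It needs only derivatives and unknown monotone functions of a few variables.

The source of undecidability is Conway's FRACTRAN [11]. Its encoding in Section 5.1 follows known simulations by tag systems and periodically iterated morphisms [12, 13].

## 4 Template models

This section proves Theorem 1. Reversing time replaces $D$ by $-D$ and preserves both consistency and admissibility, so assume that every $D_{ii}=-1$. The idea is to let the trajectory decay, so that the size of the state serves as a clock in every rate equation.

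### 4.1 A family of models

Let $N_i=\{j:D_{ij}\neq0\}$, which contains $i$, and put $|x|_i=(\sum_{j\in N_i}x_j^2)^{1/2}$. A *profile* is a smooth matrix function $A(\rho)$ on $\mathbb R$ that has sign pattern $D$, is constant for large positive $\rho$, and satisfies

$$\|A_i'(\rho)\|_2<\min_{l\in N_i}|A_{il}(\rho)|,\qquad |(A(\rho)+I)_{ij}|\le\frac1{2n}. \tag{2}$$

Here $A_i$ is the $i$th row. Define

$$f_i(x)=\sum_j A_{ij}(-\log|x|_i)\,x_j ,$$

with $f_i=0$ where $|x|_i=0$. This function is linear near that set, so it is smooth everywhere. It depends only on the variables in $N_i$, and for $l\in N_i$,

$$\partial_lf_i=A_{il}-(A_i'\cdot x)\,x_l/|x|_i^2 .$$

The last term has absolute value at most $\|A_i'\|_2$, so $f$ is a model of $D$ by (2). Also $\|f(x)+x\|_\infty\le\frac12\|x\|_\infty$, so every solution tends to $0$.

### 4.2 Displaying one mode

Given an admissible mode, set

$$w_i(\tau)=\sigma_i\prod_{k:\,i_k=i}(k-\tau),\qquad 0\le\tau\le M+1.$$

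We first find a smooth matrix $B(\tau)$ with $w'=Bw$, with the off-diagonal signs of $D$, and with unrestricted diagonal.

Fix $i$ and $\tau_0$. Let $l=i$ if $w_i(\tau_0)\neq0$. Otherwise let $l$ be an index supplied by (1). In both cases $l\in N_i$ and $w_l(\tau_0)\neq0$.

Put $B_{ij}=\eta D_{ij}$ for $j\ne l$, and solve $w_i'=\sum_jB_{ij}w_j$ for $B_{il}$ near $\tau_0$. If $l\neq i$, then (1) gives $B_{il}$ the sign $D_{il}$ for small $\eta>0$. The conditions on each row are convex, so a partition of unity joins these local choices. Extend $B$ smoothly to $\mathbb R$, keeping its off-diagonal signs and making it constant on each side of a compact interval.

For small $\varepsilon>0$, the function $A(\rho)=-I+\varepsilon B(\varepsilon\rho)$ is a profile. Indeed, its nonzero entries have size at least a constant times $\varepsilon$, while $A'=O(\varepsilon^2)$. The substitution $x(t)=-e^{-t}u(\varepsilon t)$ turns $x'=f(x)$ into

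$$u_i'(\tau)=\sum_jB_{ij}\bigl(\tau-\varepsilon\log|u|_i\bigr)\,u_j .$$

Take $u(0)=w(0)$. At $\varepsilon=0$ the solution is $w$, and $|w|_i>0$ throughout $[0,M+1]$. Smooth dependence on parameters gives $u\to w$ in $C^2$ as $\varepsilon\to0$. Since

$$x'(t)=e^{-t}(u-\varepsilon u')(\varepsilon t)$$

and $u-\varepsilon u'\to w$ in $C^1$, the solution $x$ displays the mode for small $\varepsilon$.

### 4.3 One template for all modes

The solution just constructed uses its profile only on a compact interval of values of $\rho$. Enlarge this interval so that the profile is constant near both ends. Replacing $A(\rho)$ by $A(\rho+c)$ replaces the solution by $e^cx$, which displays the same mode.

There are countably many admissible modes. Translate their intervals to disjoint positions tending to $-\infty$. Join neighboring pieces by smooth convex interpolation, leaving gaps long enough to preserve (2), and continue by a constant to the right. The model of this profile displays every admissible mode. ∎

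## 5 Modeling process for the undecidable cases

The proof of Theorem 2 has four modules. A computation is encoded by a growing word, the word by a cover of an interval, and the cover by comparisons between monotone curves. Finally, the comparisons are enforced by a diagram and a reference mode.

### 5.1 Computation as a growing word

A FRACTRAN program is a finite list of positive fractions. It repeatedly multiplies a positive integer by the first fraction that gives an integer, and halts if there is none. These programs simulate register machines, so there is a program whose set of halting inputs is $\Sigma_1$-complete [11]. Fix such a program, and let $\nu$ be its input.

Let $p$ be a common multiple of the denominators. Whether the program halts at once, and otherwise which fraction $\varphi_j$ it uses, depends only on the residue $j\in\{0,\dots,p-1\}$ of the current integer. For a non-halting residue, both $p\varphi_j$ and $j\varphi_j$ are integers.

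On the letters $\mathtt{A,B,C,D,O}$, define

$$P_{p-1}(\mathtt A)=\mathtt B\mathtt O^{p-1},\qquad P_j(\mathtt C)=\mathtt D\mathtt O^{2p-1-j}\quad\text{for all }j,$$

$$P_j(\mathtt B)=\mathtt A^{p\varphi_j},\qquad P_j(\mathtt D)=\mathtt A^{j\varphi_j}\mathtt C\mathtt O^{p-1}\quad\text{for non-halting }j.$$

All other productions are empty. Put $W=\mathtt A^\nu\mathtt C\mathtt O^{p-1}$. For a word $\omega$ with letters $\omega[0],\omega[1],\dots$, let

$$\Gamma(\omega)=W\,P_0(\omega[0])\,P_1(\omega[1])\cdots,$$

with subscripts taken modulo $p$. Let $\omega_0$ be empty and $\omega_{k+1}=\Gamma(\omega_k)$.

**Lemma 1.** *If the program halts on $\nu$, the words $\omega_k$ are eventually constant. Otherwise their lengths tend to infinity.*

*Proof.* Each $\omega_k$ is a prefix of the next, and each newly appended block consists of the productions of the preceding block.

Suppose a block $\mathtt A^{pq+j}\mathtt C\mathtt O^{p-1}$ starts at a position congruent to $0$. The next block is $(\mathtt B\mathtt O^{p-1})^q\mathtt D\mathtt O^{2p-1-j}$. Its letters $\mathtt B$ and $\mathtt D$ all lie at positions congruent to $j$, and the block after it starts at a position congruent to $0$. That block is empty if $j$ is a halting residue, and is $\mathtt A^{(pq+j)\varphi_j}\mathtt C\mathtt O^{p-1}$ otherwise. ∎

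### 5.2 From words to covers of an interval

Let $Y$ be a bouquet of five oriented circles of length 1, one for each letter. Let $X$ be the graph with vertices $\mathbb Z/p$ and a unit edge from $j$ to $j+1$ for each letter. Forgetting $j$ gives a covering map $h:X\to Y$.

Define $G:X\to Y$ on the edge leaving $j$ with letter $a$ as follows. It stays at the base point on the first and last quarters of the edge, and traverses the loop $P_j(a)$ at constant speed in between.

Let $\lambda\geq1$ be an integer Lipschitz constant for $G$, and put $\delta=1/(8\lambda+8)$. Subdivide $X$ into edges of length $\delta$. Call the vertices of the subdivision *colors*, and denote their set by $V$. Put

$$\Delta(v)=\{w\in V:\operatorname{dist}(h(w),G(v))\le(\lambda+1)\delta\}.$$

None of these objects depends on $\nu$. Let $v_0,\dots,v_N$ be the successive colors on the path in $X$ that starts at $0$ and spells $W$.

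**Lemma 2.** *Let $I=[\alpha_0,\beta_0]$ contain points $\alpha_0<\dots<\alpha_{N+1}$. Let $\pi:I\to I$ be continuous, and let $(U_v)_{v\in V}$ be a relatively open cover of $I$. Suppose that:*

*(i) $U_v\cap U_w$ is empty unless $v$ and $w$ are equal or adjacent;*

*(ii) $\pi(U_v)\subseteq\bigcup_{w\in\Delta(v)}U_w$ for every $v$;*

*(iii) $[\alpha_k,\alpha_{k+1}]\subseteq U_{v_k}$ for $0\le k\le N$, and $\pi(\alpha_0)\in[\alpha_N,\alpha_{N+1}]$.*

*Then the program halts on $\nu$.*

*Proof.* The subdivided graph has no triangles. By (i), a partition of unity subordinate to the cover defines a path $\gamma:I\to X$ with $\operatorname{dist}(\gamma(s),v)\le\delta$ whenever $s\in U_v$. By (ii),

$$\operatorname{dist}\bigl(h\gamma(\pi s),G\gamma(s)\bigr)\le\delta+(\lambda+1)\delta+\lambda\delta=\tfrac14. \tag{3}$$

The common universal cover of $X$ and $Y$ is a tree. Before subdivision, its vertices are the reduced words in the five letters and their inverses. Lift $G$ to a self-map $\tilde G$ of this tree that sends the empty word to $W$. For every word $\omega$ without inverses, $\tilde G$ sends the whole closed $\frac14$-ball around $\omega$ to $\Gamma(\omega)$.

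Distinct points of the tree over the same point of $Y$ are at least 1 apart. This gives the following fact:

$(*)$ If two points of the tree have projections to $Y$ at distance $e\le\frac14$, then their own distance is either $e$ or at least $\frac34$.

Lift $\gamma$ to a path $\tilde\gamma$ starting within $\delta$ of the empty word. By (iii), $(*)$ and induction on $k$, on $[\alpha_k,\alpha_{k+1}]$ this path stays within $\delta$ of the point at distance $k\delta$ along the segment to $W$. Hence $\tilde\gamma(\pi\alpha_0)$ lies within $\delta$ of $W=\tilde G\tilde\gamma(\alpha_0)$. Now (3), $(*)$ and the connectedness of $I$ give

$$\operatorname{dist}\bigl(\tilde\gamma(\pi s),\tilde G\tilde\gamma(s)\bigr)\le\tfrac14\quad\text{for all }s\in I.$$

By induction, $\tilde\gamma(\pi^k\alpha_0)$ lies within $\frac14$ of $\omega_k$ for every $k$. The set $\tilde\gamma(I)$ is compact, so the lengths of the $\omega_k$ are bounded. Lemma 1 applies. ∎

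### 5.3 From covers to comparisons between curves

Take three disjoint compact time intervals $I_0,I_1,I_2$, in this order. They are called *sweeps* and are indexed modulo 3. A *carrier* is a continuous function that rises strictly on $I_0$, falls strictly on $I_1$, and rises strictly on $I_2$. In this subsection $I_1$ is ordered against time, so carriers increase on every sweep.

The sweep $I_0=[\alpha_0,\beta_0]$ has *marks* $\alpha_0<\dots<\alpha_{N+1}<\beta_0$. For $i=1,2$, the sweep $I_i=[\ell_i,\beta_i]$ has marks $\ell_i<\mu_i<\beta_i$.

For a carrier $x$ and a set $L$ of other carriers, the *clause* $\langle x;L\rangle_i$ says that, for all $s\in I_i$ and $t\in I_{i+1}$,

$$x(t)\ge x(s)\ \Longrightarrow\ y(t)>y(s)\text{ for some }y\in L.$$

Introduce carriers $r_i$ and $q_{i,v}$, for $i\in\mathbb Z/3$ and $v\in V$, and impose the following conditions.

**(C1)** $\langle r_i;\{r_{i-1}\}\rangle_{i-1}$ and $\langle r_i;\{q_{i,v}\}\rangle_{i+1}$, for all $i$ and $v$.

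**(C2)** $\langle r_i;\{q_{i,v}:v\in P\}\cup\{q_{i+1,w}:w\in Q\}\rangle_i$, for these triples $(i,P,Q)$:

- $(0,\{v\},\{v\})$, $(1,\{v\},\{v\})$ and $(2,\{v\},\Delta(v))$, for every $v$;
- $(0,\emptyset,V)$;
- $(1,\{v,w\},\emptyset)$, for distinct nonadjacent $v,w$.

**(C3)** $\langle r_0;\{q_{1,v_k}\}\rangle_0$ with $s$ restricted to $[\alpha_k,\alpha_{k+1}]$, for $0\le k\le N$.

**(C4)** The nine inequalities

$$r_0(\ell_1)<r_0(\alpha_0)<r_0(\mu_1),\qquad r_0(\beta_0)<r_0(\beta_1),$$

$$r_1(\ell_2)<r_1(\ell_1),\qquad r_1(\mu_1)<r_1(\mu_2),\qquad r_1(\beta_1)<r_1(\beta_2),$$

$$r_2(\alpha_N)<r_2(\ell_2),\qquad r_2(\mu_2)<r_2(\alpha_{N+1}),\qquad r_2(\beta_2)<r_2(\beta_0).$$

Finally, shorten the clauses. While a clause $\langle x;L\rangle_i$ has $|L|\ge3$, pick $y\in L$ and a new carrier $x^*$. Replace the clause by $\langle x;\{y,x^*\}\rangle_i$ and $\langle x^*;L\setminus\{y\}\rangle_i$, which together imply it. Every condition then involves at most three carriers.

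**Lemma 3.** *The conditions have a solution, for some placement of the sweeps and marks, if and only if the program halts on $\nu$. In that case the carriers can be chosen smooth, with nonzero derivatives on the sweeps.*

*Proof.* **A solution implies halting.** By (C4), the equation $r_i(m_is)=r_i(s)$ defines a continuous increasing map $m_i:I_i\to I_{i+1}$. Also by (C4), the map $\pi=m_2m_1m_0$ satisfies $\pi(\alpha_0)\in(\alpha_N,\alpha_{N+1})$. For $s\in I_i$, say that

- $s$ *holds* $v$ if $q_{i,v}(m_is)\le q_{i,v}(s)$;
- $s$ *delivers* $v$ if $q_{i+1,v}(m_is)>q_{i+1,v}(s)$.

If $s\in I_{i-1}$ delivers $v$, then $t=m_{i-1}s$ holds $v$. To see this, put $u=m_it$. Since $r_{i-1}(t)=r_{i-1}(s)$, the first clause of (C1) gives $r_i(s)>r_i(t)=r_i(u)$. The second clause, applied to the pair $(u,s)$, gives $q_{i,v}(u)<q_{i,v}(s)$. Delivery means $q_{i,v}(s)<q_{i,v}(t)$, so $t$ holds $v$.

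At the pair $(s,m_is)$, condition (C2) says that a point holding every color of $P$ delivers some color of $Q$.

Let $U_v$ be the relatively open set of points of $I_0$ that deliver $v$. The triple $(0,\emptyset,V)$ shows that these sets cover $I_0$. The triples $(1,\{v,w\},\emptyset)$ give condition (i) of Lemma 2.

If $s\in U_v$, then $m_0s$ holds and delivers $v$. Hence $m_1m_0s$ holds $v$ and delivers some $w\in\Delta(v)$. So $\pi s$ holds and delivers $w$, which is (ii). Condition (C3) gives the rest of (iii), and Lemma 2 applies.

**Halting implies a solution.** Let $\omega=\Gamma(\omega)$ be the final word, of length $\Lambda$. Let $\gamma:\mathbb R\to X$ start at vertex $0$, spell $\omega$ at unit speed on $[0,\Lambda]$, and be constant on either side. Since $\omega=\Gamma(\omega)$, there is a continuous nondecreasing map $\pi_0:\mathbb R\to[|W|,\Lambda]$ such that

$$h\gamma\pi_0=G\gamma,\qquad \pi_0=|W|\ \text{ on }(-\infty,\tfrac14].$$

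In three separate copies of $\mathbb R$, called lines $0,1,2$, take

$$I_0=[0,\Lambda+1],\qquad I_1=[-1,\Lambda+2],\qquad I_2=[-2,\Lambda+3].$$

Put $\alpha_k=(k-\frac12)\delta$ for $k\ge1$, $\mu_1=\frac18$ and $\mu_2=\frac14$. Let $m_0$ and $m_1$ be the identity. Let $m_2(s)=\pi_0(s)+\zeta s$, where $\zeta>0$ is so small that $|\zeta s|<\delta/2$ on $I_2$.

Write $\theta_v(s)=\operatorname{dist}(\gamma(s),v)/\delta$ and $(\kappa_0,\kappa_1,\kappa_2)=(0.6,0.7,0.8)$. Fix $0<\eta<\delta$ and define the carriers by Table 1.

*Table 1. Values of the carriers at a point $s$.*

| | line $i-1$ | line $i$ | line $i+1$ |
|---|---|---|---|
| $r_i$ | $m_{i-1}s+\eta/100$ | $s$ | $m_i^{-1}s$ |
| $q_{i,v}$ | $m_{i-1}s$ | $s+\eta(\kappa_i-\theta_v(s))$ | $m_i^{-1}s-\eta/20$ |

Every entry is an increasing homeomorphism of $\mathbb R$. It therefore suffices to check a clause $\langle x;L\rangle_i$ at pairs with $s\in I_i$, $t$ on line $i+1$, and $x(t)=x(s)$.

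The first clause of (C1) follows from $\eta/100>0$, and the second from $\eta/100<\eta/20$. Condition (C4) follows by substitution, using $N\delta=|W|$. Moreover, for $s$ on line $i$,

$$s\text{ holds }v\iff\theta_v(s)\le\kappa_i+0.05,\qquad s\text{ delivers }w\iff\theta_w(m_is)<\kappa_{i+1}.$$

These equivalences give (C2) and (C3):

- The triples $(0,\{v\},\{v\})$ and $(1,\{v\},\{v\})$ hold because $0.65<0.7$ and $0.75<0.8$.
- The triple $(0,\emptyset,V)$ holds because a nearest color has $\theta\le\frac12$. Likewise (C3) holds because $\theta_{v_k}\le\frac12$ on $[\alpha_k,\alpha_{k+1}]$.
- Two colors held by one point of $I_1$ are within $1.5\delta$ of each other, so they are equal or adjacent.
- Suppose $s\in I_2$ holds $v$, and let $w$ be a color nearest to $\gamma(m_2s)$. Then $s$ delivers $w$, and $\operatorname{dist}(h(w),G(v))\le\delta/2+\delta/2+\lambda\delta$. Hence $w\in\Delta(v)$.

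It remains to supply the carriers used in shortening. Let $\hat x(s)$ be the point of line $i+1$ at which $x$ takes the value $x(s)$. The clause $\langle x;L\rangle_i$, as just checked, says that $\hat x>\min_{y'\in L}\hat y'$ on $I_i$. Choose $x^*$, increasing on each line, so that

$$\widehat{x^*}=\min_{y'\in L\setminus\{y\}}\hat y'+\zeta'.$$

By compactness, both new clauses hold for small $\zeta'>0$.

Each condition forbids a system of non-strict inequalities on a compact set, so it survives small uniform changes of the carriers. We may therefore take the carriers smooth, with nonzero derivatives on the sweeps. ∎

### 5.4 From comparisons to a diagram

Return to the ordinary order of time. Each condition is a *prohibition* of the following form:

$$\text{there are no }s\in J,\ t\in J'\text{ with }y(s)\le y(t)\text{ in every coordinate.} \tag{4}$$

Here $y$ lists at most three carriers, each with a sign. The sets $J$ and $J'$ are single marks or closed intervals between marks, and $J$ precedes $J'$.

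For part (b), merge all conditions (C3) with the same color into one prohibition. Its set $J$ is a finite union of disjoint intervals, possibly empty. There is then one such prohibition for each $v\in V$, whatever the input $\nu$.

**The diagram.** Take two clocks $\tau_1,\tau_2$ and all the carriers. For each prohibition add six stocks: two *gates* $g_1,g_2$ and four *monitors* $z,e_1,e_2,e_3$. The links are as follows.

- Each carrier and each gate receives a positive link from $\tau_1$ and a negative link from $\tau_2$.
- The monitor $z$ receives positive links from $g_1,g_2$, and links from the carriers in $y$ with their signs in $y$.
- There are positive links $g_1\to e_1$, $g_2\to e_2$ and $z\to e_3$.

For part (c), give each $z$ and $e_1$ a reinforcing self-loop, and give every other stock a balancing one.

**The reference mode.** The clocks always rise. Each carrier rises initially, peaks between $I_0$ and $I_1$, and has a trough between $I_1$ and $I_2$.

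For a prohibition, put $a=\min J$, $b=\max J$ and $J'=[c,d]$. Choose times

$$a_1<a\le b<b_1<b_2<b_3<b_4<c_2<c_1<c\le d<d_1,$$

with each subscripted time close to the mark of the same name. Table 2 schedules the turns.

*Table 2. Schedule for one prohibition.*

| Stock | Initial trend | Turns |
|---|---|---|
| $g_1$ | falling | trough at $c_2$ |
| $e_1$ | rising | peak at $a_1$, trough at $c_1$ |
| $g_2$ | rising | peak at $b_3$ |
| $e_2$ | falling | trough at $b_1$, peak at $d_1$ |
| $z$ | rising | peak at $b_4$ |
| $e_3$ | falling | trough at $b_2$ |

If $J$ has a gap $(u,u')$, add just after $u$ a trough of $g_1$, a trough of $e_1$ and a peak of $g_1$, in that order. Add a peak of $e_1$ just before $u'$. Thus $e_1$ falls throughout $J$. If $J$ is empty, all six stocks simply rise.

Use distinct times for different prohibitions, in a fixed order on each side of each mark. The carriers turn in a fixed order away from the marks. The order of all these turns is the reference mode.

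The diagram and the mode are computable from $\nu$, and they meet the restrictions in Theorem 2. In part (b) the diagram does not depend on $\nu$.

### 5.5 Validation of the construction

**Consistency implies halting.** Suppose a solution displays the mode. An increasing change of time takes the scheduled turns to the actual ones, and thereby places the sweeps and marks. Fix a prohibition and take $s\in J$ and $t\in J'$.

The rate of $e_1$ increases with $g_1$, and $e_1'(s)<0=e_1'(c_1)$. Since $g_1$ rises after $c_2$,

$$g_1(s)<g_1(c_1)<g_1(t).$$

Similarly, $e_2'(t)>0=e_2'(b_1)$ and $e_3'(t)>0=e_3'(b_2)$ give

$$g_2(s)<g_2(b_1)<g_2(t),\qquad z(s)<z(b_2)<z(t).$$

These deductions remain valid in part (c). There $J$ is an interval or a point, so $e_1(s)>e_1(c_1)$, and the reinforcing self-loop raises the rate at $s$. Also $e_2(t)>e_2(b_1)$ and $e_3(t)>e_3(b_2)$, so the balancing self-loops lower the rates at $t$.

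If $y(s)\le y(t)$, every signed argument of the rate of $z$ is at least as large at $t$ as at $s$. Then $z'(t)\ge z'(s)>0$, although $z$ is falling at $t$. Hence every prohibition holds, and the program halts by Lemma 3.

**Halting implies consistency.** Place the smooth carriers of Lemma 3 inside a time interval $[0,T]$, and extend them smoothly with the scheduled simple turns. By compactness, for some small $\epsilon>0$ all prohibitions also hold on the open $\epsilon$-neighborhoods $J_\epsilon$ and $J'_\epsilon$. Place each time scheduled near a mark within $\epsilon/2$ of it.

*Gates.* For each prohibition with $J\ne\emptyset$, choose smooth gates with the scheduled simple turns and the following properties.

1. For $i=1,2$, the zeros of $g_i$ are simple and are exactly the scheduled turns of $e_i$.
2. $g_2(d+\epsilon)<g_2(0)$.
3. $g_1(b_4)<g_1(s)$ for all $s<b_4$.
4. $g_1(T)<g_1(s)$ for all $s\le b$ outside $J_\epsilon$.

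For property 2, let $g_2$ fall steeply after $d_1$. For property 3, let $g_1$ fall steeply after $b$. For property 4, let $g_1$ rise very little after its last zero $c_1$. This suffices because $g_1$ is positive on the compact set of times in question.

Put $Z=(g_1,g_2,y)$. We claim that

$$Z(s)\not\le Z(t)\quad\text{whenever } s\le b_4\le t\text{ and }s<t. \tag{5}$$

Suppose instead that $Z(s)\le Z(t)$. Since $g_2$ falls after $b_3$, we have $s<b_3$. Hence $g_2(t)\ge g_2(s)\ge g_2(0)$, and property 2 gives $t<d+\epsilon$. Since $g_1$ falls on $[b_4,c_2]$, property 3 gives $t>c_2$. Thus $t\in J'_\epsilon$ and $g_1(s)\le g_1(t)\le g_1(T)$. Property 4 and $s<b_3$ now give $s\in J_\epsilon$. This contradicts the prohibition and proves (5).

*Monitors.* Let $\psi$ be smooth and nondecreasing, zero on $(-\infty,0]$ and positive elsewhere. For $s<b_4<t$, define

$$H_s(\xi)=\prod_j\psi\bigl(\xi_j-Z_j(s)+\epsilon_s\bigr),\qquad H_t(\xi)=-\prod_j\psi\bigl(Z_j(t)+\epsilon_t-\xi_j\bigr).$$

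Both are nondecreasing in each variable, with $H_s(Z(s))>0$ and $H_t(Z(t))<0$. By (5) and compactness, we can choose $\epsilon_s,\epsilon_t>0$ so that $H_s$ vanishes near $Z([b_4,T])$ and $H_t$ vanishes near $Z([0,b_4])$.

Since $g_1'(b_4)<0$, there is a vector $\mathbf u$ with positive entries such that $\mathbf u\cdot Z'(b_4)<0$. Along $Z$, the function $\mathbf u\cdot(\xi-Z(b_4))$ is positive just before $b_4$ and negative just after. The remaining times form a compact set. Adding large multiples of finitely many $H_s$ and $H_t$ therefore gives a smooth function $F$ with these properties:

- all partial derivatives of $F$ are positive;
- $F\circ Z$ is positive before $b_4$ and negative afterward;
- the zero at $b_4$ is simple.

Adding a further multiple of one $H_s$ with $b_2<s<b_4$ also ensures $\int_{b_2}^T F(Z(t))\,dt>0$. Now set

$$z'=F(g_1,g_2,y),\qquad e_1'=g_1,\qquad e_2'=g_2,\qquad e_3'=z-z^*,$$

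where the constant $z^*$ is the value of $z$ at time $b_2$. The integral inequality keeps $z>z^*$ on $(b_2,T]$. All four monitors thus follow their schedules. If $J$ is empty, use rising gates and affine monitor rates with the correct signs and large constant terms.

*Clocks.* Set $\tau_1'=\tau_2'=1$, with both clocks starting at $0$. For each carrier or gate $x$, extend its desired derivative to a smooth function $\phi$ on $\mathbb R$ with bounded derivative. Choose $K>\sup|\phi'|$ and set

$$x'=\phi(\tau_1)+K(\tau_1-\tau_2).$$

This equation has the required signs and produces the desired curve. We have obtained a smooth model on $\mathbb R^n$ that displays the mode. For part (c), add $\eta D_{ii}x_i$ to each rate. Persistence preserves the mode for small $\eta>0$.

**Consistent pairs can be enumerated.** Suppose a model displays a mode. Choose a closed rational box inside its domain, containing the trajectory in its interior. On this box, approximate each $f_i$ in $C^1$ by a rational polynomial in the same variables. The link signs are preserved. By persistence, the mode is also preserved, with rational initial values and a rational horizon.

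Such data can be enumerated and verified. The signs of the partial derivatives are decidable by Tarski's theorem, and the solution can be computed with arbitrarily small certified error. A sufficiently accurate computation isolates each turn in its own rational interval, on which the relevant $x_i'$ changes sign and $x_i''\neq0$. It also certifies that no other zeros occur. This completes the proof of Theorem 2. ∎

## 6 Some concerns: Do these results help or hinder a modeling platform?

For diagrams in which every stock has a balancing self-loop, the consistency check and the library search proposed in [1] become exact for orders of turning points. Each diagram needs one rule and one template. There is also a consequence for validation: reproducing such an order tests nothing about the diagram beyond rule (1).

For general diagrams, an exact search by behavior is impossible even in a library with a single entry. Any algorithm that rejects only inconsistent modes must fail to reject infinitely many inconsistent ones. No computable function of the input bounds the description length of the polynomial models found in Section 5.5.

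The absence of feedback is not what causes the difficulty. The implication from consistency to halting uses only the monitor equations. Arbitrary links into clocks, carriers and gates can therefore be added, with small coefficients in the converse direction. In particular, the diagram can be made strongly connected.

The results have limits. The templates use rapidly shrinking swings, so Theorem 1 says nothing about prescribed amplitudes or sustained oscillation. The fixed diagram in Theorem 2 is very large, and small archetypes may still be analyzed individually. I have not settled the case in which each stock turns at most once, or the case in which all but one stock has a balancing self-loop.

## 7 Conclusion

The possibility of checking an order of peaks and troughs against a causal loop diagram depends on which self-loops are allowed. When all stocks have self-loops of the same sign, a local rule gives the exact answer. In every other class defined by allowed self-loop types, consistency is as hard as the halting problem. A model library can offer exact retrieval in the first case. In the second, it must allow for searches that end without an answer.
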